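# Naturality of real Heegaard Floer homology by tubing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Guth and Manolescu's naturality theorem for real Heegaard Floer homology. Adding tubes to a real Heegaard surface induces a canonical isomorphism, and this assigns a Floer complex to every invariant separating surface. Naturality then follows from the singularities of a single level set, without gradient flows. We also compute the action of the basepoint twist. It is trivial on $HFR^-$, $HFR^\infty$ and $HFR^+$, but can be nontrivial on $\widehat{HFR}$.

## 1. Introduction

A *based real three-manifold* $(Y,\tau,p)$ is a closed connected oriented three-manifold with an involution whose fixed set is a link $K$, and a point $p\in K$. All diffeomorphisms and isotopies are equivariant, preserve orientation and fix $p$. This defines a category $\mathsf{RMan}_*$. Let $\mathbb F=\mathbb Z/2$.

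Guth and Manolescu [GM1] defined modules $HFR^\circ$, for $\circ\in\{-,\infty,+,\widehat{\ \ }\}$, and proved that their isomorphism classes are invariants. The main theorem of [GM2] is the following.

**Theorem 1.** *For each $\circ$ there is a functor $\mathsf{RMan}_*\to\mathbb F[U]\text{-}\mathsf{Mod}$ whose values are isomorphic to the modules $HFR^\circ$ of* [GM1]. *Isotopic diffeomorphisms induce the same map.*

The only previous proof I know is that of [GM2], which adapts the work of Juhász, Thurston and Zemke [JTZ]. It classifies the codimension-two bifurcations of real gradient fields into fourteen types. It translates these into loops of diagrams and resolves each into elementary loops. It then checks the handleswap and trade loops by counting holomorphic curves.

We prove Theorem 1 without any of these steps, through a more precise statement. *Real Heegaard moves* are changes of attaching curves, isotopies of the surface in $Y$, and (de)stabilizations in an invariant ball or in two balls exchanged by $\tau$. Let $G$ be the circle of oriented planes in $T_pY$ containing $T_pK$. Let $\Phi$ be the chain map obtained by differentiating the matrix of $\partial$ with respect to $U$.

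**Theorem 2.**

(a) *Let $H,H'$ be real Heegaard diagrams embedded in $Y$. Let $\rho$ be a homotopy class of paths in $G$ joining their tangent planes at $p$. There is a canonical homotopy class of equivalences $\Psi_\rho\colon CFR^-(H)\to CFR^-(H')$, compatible with concatenation and with diffeomorphisms. Every sequence of real Heegaard moves whose tangent planes trace out $\rho$ induces $\Psi_\rho$.*

(b) *If $H=H'$ and $\rho$ is a suitably oriented generator of $\pi_1(G)$, then $\Psi_\rho\simeq 1+\Phi$.*

(c) *The map $\Phi$ vanishes on $HFR^-$, $HFR^\infty$ and $HFR^+$. It can be nonzero on $\widehat{HFR}$.*

For $\circ\in\{-,\infty,+\}$ we obtain the functor defined by Heegaard moves, as in [GM2]. For the hat flavor, that construction gives a functor of manifolds with a chosen plane in $G$, and (b) and (c) show that the choice matters. The hat functor in Theorem 1 is therefore the associated graded module of a natural two-step filtration on $\widehat{HFR}$ (§9).

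This corrects one step of [GM2, §2], which asserts that the basepoint twist acts trivially in every flavor. The argument there undoes the twist in a ball using isotopies and $\mathbb Z/2$-stabilizations. With the plane at $p$ fixed, such moves preserve the number of turns the surface makes along $K$ between $p$ and the boundary of the ball. The twist changes that number by one.

**What is new.** Besides (b) and (c), the proof has three new steps.

1. Tubing induces a canonical and functorial isomorphism (§4).
2. Every loop of moves supported in a ball acts trivially, by an index argument (§5).
3. Any finite collection of graphs is disjoint from a generic graph. This makes the complex independent of the tubes (§6).

We use no result of [GM2] or [JTZ]. The separate sutured and link theorems of [GM2] are not treated here.

Several ideas are borrowed. Writing a transition map as a one-handle map followed by a triangle map comes from [OS2] and [Z]. Lemma 3 is the small translate argument of [HHSZ, §11]. The neck coordinates in Lemma 5 are those of the relative Hilbert scheme, as used in [P]. Maps like $\Phi$ appear in [Sa] and [Z]. The two-parameter argument is Cerf's, and the normal forms along $K$ also appear in [GM2].

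## 2. Floer-theoretic conventions

Let $\Sigma$ be a closed connected surface of genus $g$, with an orientation-reversing involution $\tau$ fixing $p$. A *system* $\alpha$ is a set of $g$ disjoint curves in $\Sigma\setminus p$ with connected complement. Let $M^R$ be the fixed set in $\operatorname{Sym}^g\Sigma$, and put
$$C(\alpha)=CFR^-(\Sigma,\alpha,\tau\alpha)=CF^-(\mathbb T_\alpha,M^R),\qquad C(\alpha',\alpha)=CF^-(\mathbb T_{\alpha'},\mathbb T_\alpha).$$

A polygon with a side on $M^R$ doubles to an invariant, or *real*, polygon. We write $\mu$ for its real index and $n_q$ for the multiplicity of the doubled domain at $q$. Real polygons have weight $U^{n_p}$ and ordinary ones have weight $U^{2n_p}$. The real index is half the ordinary index of the double, plus terms depending only on the corners on $M^R$. This is [GM1, Proposition 2.3], whose proof applies equally to triangles. In particular, adding $[\Sigma]$ raises $\mu$ by one.

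We use families $j=(j_z)$ of complex structures on $\Sigma$, indexed by the doubled polygon $D$. A holomorphic polygon is then a curve $u\subset\Sigma\times D$ with $g$ points $u(z)$ over each $z$. See [L, §13], and [LO, §3] for real transversality.

We work over one $\mathrm{Spin}^c$ structure of $Y$ at a time, and use the torsion structure on auxiliary copies of $S^1\times S^2$. In our multi-diagrams this determines the $\mathrm{Spin}^c$ structure on the four-manifold. Diagrams are made strongly admissible by winding [OS1, GM1], so each count involves finitely many classes. Equalities of chain maps are understood up to homotopy.

We use three standard facts.

**(F1)** Continuation maps and the triangle products, including $C(\alpha',\alpha)\otimes C(\alpha)\to C(\alpha')$, are compatible and associative. For $\gamma\in H_1(\Sigma)$, let $A_\gamma$ count index-one strips weighted by the intersection of $\gamma$ with their boundary on the first system. Then $(A_\gamma a)\cdot x=A_\gamma(a\cdot x)$. The usual proofs apply. The one new degeneration is an index-one disc on $M^R$, which cancels against its reflection [GM1, §4].

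**(F2)** If $(\alpha',\alpha)$ presents $\#^kS^1\times S^2$, then $H_*C(\alpha',\alpha)$ has a unique top class $\Theta$. It generates under $U^2$ and the $A_\gamma$. If three systems define the same handlebody, then $\Theta\cdot\Theta=\Theta$ [OS1, OS2].

**(F3)** In each $\mathrm{Spin}^c$ structure, the isomorphism class of $H_*C(\alpha)$ depends only on $(Y,\tau,p)$ [GM1].

**Lemma 3.** *Let $\alpha'$ be a sufficiently small translate of $\alpha$, with corresponding curves meeting twice. For suitable generic complex structures, the rigid real triangles with corner $\Theta$ are the small triangles. Hence multiplication by $\Theta$ is the nearest point bijection $\nu$.*

*Proof.* Regard a triangle as a strip with a marked boundary point, and take its complex structures close to a generic translation-invariant family. As $\alpha'\to\alpha$, these triangles converge to broken strips of index zero, which are constant. So their domains lie in the thin regions between $\alpha'$ and $\alpha$ and in the mirror regions. These are the small triangles, one for each generator. ∎

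By (F1), (F2) and Lemma 3, the systems defining a handlebody $V$ give a transitive system of complexes $C(V)$. Likewise we have $C(V',V)$. For a real Heegaard splitting $Y=V\cup_\Sigma\tau V$ we also write $C(\Sigma)$.

Diffeomorphisms act by transport of structure. One close to the identity acts as a nearest point map. Comparing both diagrams with a third small translate shows that it acts trivially. Hence diffeomorphisms of $\Sigma$ isotopic to the identity act trivially.

## 3. Connected sums

Let $E$ be another closed surface with involution, possibly disconnected. Form $\Sigma'=\Sigma\#_QE$ by equivariant connected sums at a finite invariant set $Q$ of *feet*. We use systems $\alpha\cup\epsilon$, where $\alpha$ is a system on $\Sigma$ and $\epsilon\subset E$. A class of polygons splits as $\phi\#\phi_E$, and
$$\mu(\phi\#\phi_E)=\mu(\phi)+e(\phi_E),\qquad e(\phi_E):=\mu(\phi_E)-\sum_{q\in Q}n_q. \tag{1}$$
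We treat real polygons. For ordinary ones, replace $n_q$ by $2n_q$; the proofs are the same.

Fix a generic family $j$ on $\Sigma$, independent of $z$ near $Q$. A family on $\Sigma'$ is *$\delta$-close* if it is within $\delta$ of $j$ outside the $\delta$-discs about $Q$. There is no condition on $E$ or on the necks.

**Lemma 4.** *Suppose $\phi\#\phi_E$ has holomorphic representatives for $\delta$-close families with $\delta\to0$. Then a subsequence converges over $\Sigma\setminus Q$ to a broken $j$-holomorphic polygon together with $k\ge0$ vertical copies of $\Sigma$, of total class $\phi$. In particular $\mu(\phi)\geq0$, and if equality holds then the limit is a constant strip or a single rigid polygon.*

*Proof.* The class bounds the energy and the topology of the curves. Apply Gromov compactness over compact subsets of $\Sigma\setminus Q$, and remove the singularities along $Q\times D$; see [L, Appendix A] and [Fi]. Vertical components represent multiples of $[\Sigma]$, because systems have connected complement. They have positive index, as do nonconstant strips. The remaining polygon has nonnegative index by genericity. ∎

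An *elementary attachment* has $E=P\cup\tau P$ of one of two kinds.

* A *handle pair*: $P\ne\tau P$ is a sphere with two feet, and each system acquires a curve near the equator of each sphere.
* A *stabilization*: $P$ is a torus with one foot, possibly $P=\tau P$. Each system acquires a copy of $\epsilon$, where $\epsilon$ meets $\tau\epsilon$ once on each torus.

Parallel curves are small Hamiltonian translates, meeting in two points $\theta^\pm$. Let $\theta$ be the generator on $E$ containing no $\theta^-$.

Let $\Sigma_t$ be the sum with necks $xy=t$. Here $x$ is a coordinate at a foot in $\Sigma$, and $y$ is an affine coordinate at the foot in $P$. We describe only $P$, since $\tau P$ is determined by symmetry.

Let $u$ be a holomorphic polygon meeting the feet of $P$ transversally, over distinct points $z_i\in D$. A *model* is a pair $(u,v)$, where $v\colon D\to P$ is a holomorphic polygon, real if $P=\tau P$. We require that $v$ meets a foot only where $u$ meets that foot, and transversally. Call $z_i$ *matched* if $v(z_i)$ is the foot. If $P$ is a sphere, every $z_i$ must be matched.

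**Lemma 5.** *For small $t$, a regular rigid model deforms to exactly one polygon in $\Sigma_t$. Conversely, suppose polygons of a fixed class in $\Sigma_t$ converge over $\Sigma\setminus Q$ to $u$. Then a subsequence converges to a model, with $v$ possibly broken.*

*Proof.* Away from small discs $D_i$ about the $z_i$, a polygon near the model consists of $g$ points in $\Sigma$ and one in $P$. Over $D_i$, two of these points interact; call them $y_1$ and $y_2$, and put $x_k=t/y_k$. We give this unordered pair new coordinates. Put $\hat y=y_1+y_2$, and
$$\hat x=x_1+x_2\ \ \text{(matched)},\qquad \hat x=t\bigl(\zeta(y_1)+\zeta(y_2)-\zeta(\hat y)\bigr)\ \ \text{(unmatched)},$$
where $\zeta$ is the Weierstrass zeta function of the torus.

In the matched case $y_1y_2=t\hat y/\hat x$. So a holomorphic family of pairs amounts to two holomorphic functions $\hat x,\hat y$ with the same zeros. In the unmatched case fix $\hat y\neq0$. Then $\hat x$ is an elliptic function of $y_1$ of degree two, symmetric in $y_1,y_2$, so $(\hat x,\hat y)$ is a chart.

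Near $\partial D_i$, where $x_1$ and $y_2$ are bounded away from zero, both cases give
$$(\hat x,\hat y)=(x_1,y_2)+O(t).$$
So the equations for a polygon in $\Sigma_t$ are an $O(t)$ perturbation of those for a model. All formulas commute with conjugation. The implicit function theorem gives the first claim.

For the converse, no sheet crosses a neck outside the $D_i$, so exactly one sheet $v_t$ lies on the $P$ side there. It avoids the feet, and so cannot bubble. It converges to a possibly broken $v$, which avoids the feet outside the $D_i$ by Hurwitz's theorem. Over $D_i$ the function $\hat y$ converges by the maximum principle, lifting to $\mathbb C$ if $P$ is a torus. This extends $v$ over $D_i$.

For a sphere, $\hat x$ converges as well and has the same zeros as $\hat y$, so $z_i$ is matched. For a torus with $v(z_i)\neq0$, the second formula for $\hat x$ converges by the maximum principle. Suppose instead that $v(z_i)=0$ on a torus. The pair covers the rest of $P$ with degree $1-\operatorname{ord}_{z_i}v\ge0$, by the argument principle. So the zero is simple, the pair stays near the neck, and the first formula applies. ∎

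**Proposition 6.** *For an elementary attachment with long necks, $x\mapsto x\times\theta$ is a chain map on $C(\alpha)$ and on $C(\alpha',\alpha)$. It commutes with products and continuation maps. When $P$ carries two generators $\theta^\pm$, the projection $\pi\colon x\times\theta^-\mapsto x$ is also a chain map.*

*Proof.* Grade the generators on $E$ by giving $\theta$ degree $0$ and letting each $\theta^-$ (with its mirror image, in the real case) contribute $-1$. Then $e(\phi_E)$ is the sum of the input degrees minus the output degree. This holds for small polygons and thin bigons, and is unaffected by adding hemispheres or tori.

Suppose all inputs are $\theta$, so that $e\ge0$. By (1) and Lemma 4, a rigid triangle or continuation strip has output $\theta$, and converges to a rigid polygon $u$. For an index-one strip there are three cases.

* $e=1$ and $\phi$ is constant. These are thin bigons, which cancel in pairs.
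* $e=0$ and the limit is a rigid strip $u$.
* $e=0$ and $\phi=[\Sigma]$ connects $x$ to itself.

Strips from $\theta^-$ to $\theta^-$ fall under the last two cases.

For generic data Lemma 5 applies to each rigid $u$, and $v$ has index zero and is unbroken. We count the possible $v$. In a torus, $v$ lifts to the plane, so it is constant or a small polygon missing the foot, and the count is $1$. In a sphere, $v$ has prescribed zeros and poles. Dividing by Blaschke factors makes it a polygon in $\mathbb C^*$ whose boundary circles rotate. Such polygons count a product of units followed by continuation isomorphisms in $HF(S^1,S^1)=H_*(S^1)$. So the count is again $1$.

Only the class $[\Sigma]$ remains. The induced differential is $\partial+U\kappa$, with $\kappa$ a diagonal matrix over $\mathbb F$. The diagonal entries of $(\partial+U\kappa)^2=0$ give $\kappa=0$. ∎

This has two consequences.

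First, the map does not depend on the neck lengths, and disjoint attachments commute. Indeed, all the families to be compared are $\delta$-close. A continuation strip between them that starts at $x\times\theta$ has $e\ge0$, so it is constant on $\Sigma$ by Lemma 4. It then misses $Q$ and has $e=0$, so it is constant.

Second, the map sends $\Theta$ to $\Theta$. Each new sphere or torus makes $C(\alpha',\alpha)$ an extension of two copies of itself. The rank of the homology doubles, so the extension splits. By multiplicativity, the map therefore depends only on the handlebodies. For a stabilization it is the usual isomorphism, which we call $\sigma$.

## 4. Tubing

A *splitting surface* is a closed invariant surface $S$, possibly disconnected, with a decomposition $Y=W\cup_S\tau W$. A *tube system* is a disjoint union of handlebodies $N\subset W$ that meets $S$ in disjoint discs, its *feet*, and satisfies $N\cap\tau N=\emptyset$. Thus $N$ is a thickened graph. *Tubing* along $N$ gives the splitting surface
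$$S_N=\partial W_N,\qquad W_N=\overline{W\setminus N}\cup\tau N.$$
We round corners without comment, as this is a contractible choice.

Write $N\le N'$ if $N'=N\cup M$, where $M$ is a tube system for $S_N$ that misses $\tau N$ and the corners. Call $N$ *full* if every component of $\overline{W\setminus N}$ is a handlebody. Then every component of $W_N$ and of $\tau W_N$ is a handlebody, and so has connected boundary. Since $Y$ is connected, $S_N$ is a real Heegaard surface.

For the rest of this section, $Y=V\cup_\Sigma\tau V$ is a real Heegaard splitting and $N$ is full. Besides $V_N$, the surface $\Sigma_N$ bounds the abstract handlebody $V^N$ obtained by gluing copies of both $N$ and $\tau N$ to the outside of $V$.

Choose meridians $\epsilon_1,\dots,\epsilon_k$ that cut $N$ into balls with one foot each. Compressing $\Sigma_N$ along the $\epsilon_i$ and $\tau\epsilon_i$ recovers $\Sigma$. Attaching $k$ handle pairs therefore gives a map
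$$\iota_N\colon C(V)\to C(V^N).$$
The same construction applies to any handlebodies bounded by $\Sigma$, and to pairs of them. It respects products and top classes.

The map $\iota_N$ does not depend on the order of the meridians, since attachments commute. Any two choices of meridians differ by isotopies and handleslides. A slide over $\epsilon_i$ becomes an isotopy once $\epsilon_i$ is compressed. Attaching that handle pair last, we see that the slide does not change $\iota_N$. Hence $\iota_N$ is canonical, and $\iota_M\iota_N=\iota_{N\cup M}$.

The compression body $N\cup(\text{collar of }\Sigma)$ and its complement form a Heegaard splitting of $V$. Every Heegaard splitting of a handlebody is a stabilization of the boundary-parallel one; this classical consequence of Waldhausen's theorem is in [ST]. So $(V_N,V^N)$ has a diagram
$$(\Sigma;\alpha,\alpha)\ \#\ \mathop{\#}_{i=1}^k(T^2;b_i,a_i)\ \#\ \mathop{\#}^k(T^2;a,a), \tag{2}$$
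where $b_i$ meets $a_i$ once, and the last summands come from $\tau N$. This presents a sum of copies of $S^1\times S^2$. Define the *tubing map*
$$T_N\colon C(\Sigma)\to C(\Sigma_N),\qquad T_N(x)=\Theta\cdot\iota_N(x).$$
It is natural under diffeomorphisms.

**Proposition 7.**

(a) *If $N\le N\cup M$ are both full, then $T_MT_N=T_{N\cup M}$.*

(b) *$T_N$ commutes with stabilizations away from $N\cup\tau N$.*

(c) *$T_N$ is a homotopy equivalence. Its inverse is $y\mapsto\pi(\Theta'\cdot y)$, where $\Theta'$ is the top class of $C(V^N,V_N)$ and $\pi$ is the composite of the $k$ projections.*

*Proof.* (a) We have $T_MT_N(x)=\Theta\cdot\iota_M(\Theta)\cdot\iota_{N\cup M}(x)$. So we need $\Theta\cdot\Theta=\Theta$ for the triple $(V_{N\cup M},(V_N)^M,V^{N\cup M})$. Applying [ST] twice, this triple is the sum of $(\Sigma;\alpha,\alpha,\alpha)$ with tori of types $(b,a,a)$, $(b,b,a)$ and $(a,a,a)$. Take the sums at the basepoint. The identity holds in the hat theory, summand by summand, and hence in the minus theory by degree.

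(b) By §3, $\sigma(\Theta\cdot\iota_Nx)=\Theta\cdot\iota_N\sigma x$.

(c) In the torus $(a_i,b_i,a_i)$, the product of the two generators is $\theta^-=A_{b_i}\theta^+$. By (2), (F2) and degree,
$$\Theta'\cdot\Theta=A_{b_1}\cdots A_{b_k}\Theta+(\text{terms with fewer than $k$ factors }A_\gamma).$$

As a module, $C(V^N)=C(V)\otimes\Lambda(\theta_1^-,\dots,\theta_k^-)$. By Lemma 4, an index-one strip raises the exterior degree by at most one, and raises it only if it is a thin bigon. Thus, up to terms that do not raise this degree,
$$A_\gamma=\sum_i\bigl(\gamma\cdot(\epsilon_i+\tau\epsilon_i)\bigr)\,\theta_i^-\wedge .$$
The $b_j$ miss the $\tau\epsilon_i$. The matrix $(b_j\cdot\epsilon_i)$ is invertible, since the $\epsilon_i$ and the $a_i$ are complete sets of meridians of the same compression body. Hence $\pi(\Theta'\cdot T_Nx)=x$.

The map $T_N$ preserves the $\mathrm{Spin}^c$ structure, because the one- and two-handles it describes cancel. By (F3), it is a split injection between isomorphic finitely generated homology modules. So it is a quasi-isomorphism of free $\mathbb F[U]$-complexes, and hence a homotopy equivalence. ∎

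## 5. Loops supported in a ball

From now on a *move* is an isotopy, a tubing, a stabilization, or the inverse of one. A *local ball* $B\subset Y\setminus p$ is either an invariant ball on which $\tau$ is a standard rotation, or two disjoint balls exchanged by $\tau$. A surface is *trivial in $B$* if it meets each ball in one disc.

**Proposition 8.** *Let $\Sigma$ be a real Heegaard surface that is trivial in $B$. Every loop of moves at $\Sigma$, through Heegaard surfaces and supported in $B$, induces the identity.*

*Proof.* Each surface in the loop has the form $\Sigma\#_QE$, with one foot for each ball. Use systems $\alpha\cup\epsilon$ and $\delta$-close families throughout. By Proposition 7(c), the loop induces a composite of maps $f_1,\dots,f_n$ of three kinds:

1. maps $\iota$, $\pi$, $\sigma^{\pm1}$ and diffeomorphisms, all acting only on the $E$ factor;
2. continuation maps;
3. products with a top class in $C(\alpha'\cup\epsilon',\alpha\cup\epsilon)$.

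In the third kind we take $\alpha'$ to be a small translate of $\alpha$, as in Lemma 3. We choose all data on $\Sigma$ first, and then $\delta$.

Replacing $\Sigma$ by $S^2$ transplants the loop to $S^3$. Let $\hat f_i$ be the resulting maps of hat complexes. Their composite is an automorphism of $\widehat{CFR}(S^2)=\mathbb F$, so it equals $1$. These complexes are graded, because their $\mathrm{Spin}^c$ structures are torsion. So each $\hat f_i$ has a degree $d_i$, and $\sum d_i=0$.

We claim that every term $x\times\xi\mapsto y\times\xi'$ of $f_i$ satisfies
$$\operatorname{gr}\xi'-\operatorname{gr}\xi\ \ge\ d_i ,$$
and that the terms with equality form $1\otimes\hat f_i$, or $\nu\otimes\hat f_i$ for the third kind. This is clear for the first kind.

For the second kind, (1) gives $\operatorname{gr}\xi'-\operatorname{gr}\xi-d_i=\mu(\phi)$. By Lemma 4 this is nonnegative, and it vanishes only when $\phi$ is constant. In that case the strip misses $Q$, and is one of those counted by $\hat f_i$.

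For the third kind, $p$ and $Q$ lie in the same region of $(\Sigma,\alpha',\alpha)$. So the hat complex of the pair of systems is a tensor product. The top class therefore has a homogeneous representative $\Theta_{\alpha'\alpha}\times\eta+U^2(\cdots)$, where $\eta$ is a top cycle on $E$. By homogeneity, each generator $\eta'$ on $E$ in the remaining terms has $\operatorname{gr}\eta'>\operatorname{gr}\eta$. For a rigid triangle with corner $\eta'$ on $E$, formula (1) gives
$$\operatorname{gr}\xi'-\operatorname{gr}\xi-d_i=\mu(\phi)+(\operatorname{gr}\eta'-\operatorname{gr}\eta)\ \geq\ 0.$$
Equality forces the corner on $\Sigma$ to be $\Theta_{\alpha'\alpha}$, and $\phi$ to be rigid. By Lemma 3, $\phi$ is a small triangle, so it misses $Q$. This proves the claim.

At both ends of the loop, $E$ carries a single generator. Since $\sum d_i=0$, only terms with equality at every step survive in the composite. So the composite is a product of nearest point maps, which represents the identity of $C(\Sigma)$. ∎

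## 6. A complex for every splitting surface

Let $Y=W\cup_S\tau W$ be any splitting.

**Lemma 9.** *Every tube system $M$ has a full $N\ge M$. Two full systems $N,N'\ge M$ have a full common upper bound, once $N'$ is moved by an isotopy preserving $S$ and each component of $M$.*

*Proof.* Triangulate $\overline{W\setminus M}$ and add a thin neighborhood of the dual one-skeleton, whose complement is a union of handlebodies. Move its feet off $K$, off $\tau M$, off the corners and off their own mirror images.

For the second claim, graphs in a three-manifold are generically disjoint. So we can move the tubes of $N'$ outside $M$ off those of $N$ and their mirror images. Now apply the first claim to $N\cup N'$. ∎

Suppose $S$ is trivial in $B$. Then $W$ is a boundary sum along the discs $W\cap\partial B$, so these constructions can be done outside $B$. If $S$ is then changed inside $B$, a system that was full can be made full again by adding tubes inside $B$. Two such completions can also be compared inside $B$.

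**Proposition 10.** *The complexes $C(S_N)$, for $N$ full, form a transitive system $C(S)$. Its map for $N\le N'$ is the tubing map $T_{N,N'}$. It is natural under diffeomorphisms, and isotopies preserving $S$ act trivially on it.*

*Proof.* Call $N_0,N_1$ *disjoint* if $N_0\cap(N_1\cup\tau N_1)=\emptyset$. For disjoint full systems, choose a full $N\ge N_0\cup N_1$ and put
$$R_{N_0,N_1}=T_{N_1,N}^{-1}\,T_{N_0,N}.$$
Enlarging $N$ does not change this, by Proposition 7(a). Nor does moving $N$ by an isotopy preserving $S$, $N_0$ and $N_1$, since that acts trivially on the source and the target. So $R$ is well defined, by Lemma 9. For three pairwise disjoint systems a single $N$ computes all three maps, so
$$R_{N_1,N_2}R_{N_0,N_1}=R_{N_0,N_2}. \tag{3}$$

Consider a closed chain $N_0,\dots,N_m=N_0$ of full systems, with consecutive terms disjoint. Shrinking all of them towards their core graphs conjugates the composite of the maps $R$. Once they are thin enough, a single full $N_*$ is disjoint from all of them. By (3), the composite is the identity.

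Any two full systems are joined by a chain $N_0,N_0',N_*,N_1',N_1$, with $N_i'$ thin and disjoint from $N_i$. So the maps $R$ generate a transitive system. If $N\le N'$, choose $N_*$ disjoint from $N'$. Then $R_{N,N_*}=R_{N',N_*}T_{N,N'}$, so the map of the system is $T_{N,N'}$.

Finally, let $h_t$ be an isotopy preserving $S$. By subdividing, we may assume it is small. Fix disjoint full $N_0,N_1$. By isotopy extension there is an isotopy $h_t'$ preserving $S$, equal to $h_t$ on $N_0$ and to the identity on $N_1$. Then $h'_t$ preserves $S_{N_1}$ and $(h'_t)^{-1}h_t$ preserves $S_{N_0}$. Both act trivially, so $h_t$ does too. ∎

If $S$ is a Heegaard surface then $\emptyset$ is full, and $C(S)$ is the old complex. The maps for moves extend to all splitting surfaces as follows.

* An isotopy of surfaces extends to an ambient isotopy. By Proposition 10, the induced map depends only on the homotopy class of the path of surfaces.
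* For a tubing along $M$, choose a full $N\ge M$. Then $C(S_N)$ represents both $C(S)$ and $C(S_M)$, and we take its identity map.
* For a stabilization in $B$, choose a full $N$ outside $B$ and use $\sigma$ on $S_N$.

These maps do not depend on $N$, by Lemma 9 and Propositions 7 and 10.

**Proposition 11.** (a) *Tubings and stabilizations with disjoint supports commute.* (b) *If $S$ is trivial in $B$, every loop of moves at $S$ supported in $B$ induces the identity.*

*Proof.* (a) Choose a full system that contains the tubes and misses the stabilizations. The tubing maps become identities, and stabilizations commute by §3.

(b) Fix a full system outside $B$. For each move, complete it inside $B$, and compare successive completions inside $B$ using Lemma 9. This gives a loop as in Proposition 8. ∎

## 7. Proof of Theorem 2(a)

Let $\mathcal F$ be the space of smooth functions $f$ with $f\circ\tau=-f$ and $df_p\ne0$. The map $f\mapsto\ker df_p$ is a homotopy equivalence $\mathcal F\to G$. When $0$ is a regular value, $f^{-1}(0)$ is a splitting surface with $W=\{f\le0\}$. Each splitting arises from a nonempty convex set of such functions.

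We list the singular points of the zero set in a generic two-parameter family $f_\lambda$. Off $K$ there is no local symmetry. So we find Morse points in codimension one, and the points $\pm x^2\pm y^2+z^3$ in codimension two.

Near $K$, write $\tau(x,y,z)=(x,-y,-z)$. Then
$$f=a(x)y+b(x)z+O(|(y,z)|^3).$$
A singular point on $K$ is a common zero of $a$ and $b$, which has codimension one. A common zero where $a'=b'=0$ has codimension three and does not occur. So the Hessian has rank two. The Morse lemma with parameters then gives
$$f_\lambda=xy+h_\lambda(z),\qquad h_\lambda\text{ odd}.$$
(Moser's proof of that lemma becomes equivariant on averaging the vector field.) The possible singularities are $xy+z^3$ in codimension one and $xy+z^5$ in codimension two.

A generic path in $\mathcal F$ therefore crosses two kinds of walls.

* At a pair of Morse points, one has index $0$ or $1$. Crossing the wall in the appropriate direction is a tubing, along a ball with no feet or with two feet.
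* At $xy+z^3$, the disc $xy+z^3+\lambda z=0$ with $\lambda>0$ becomes a punctured torus for $\lambda<0$. Its ovals in the planes $x=\pm y$ bound discs on opposite sides, meet once, and are exchanged by $\tau$. This is a stabilization.

So a generic path is a sequence of moves, and induces an equivalence. This does not depend on the local coordinates. For a Morse point, the space of charts retracts to a group of orthogonal symmetries of the model. For a stabilization, two choices differ by a loop as in Proposition 11(b). By naturality, the map is also constant along each wall.

Now take a generic homotopy between two paths. The map can change only at the finitely many codimension-two points. These are of two kinds.

1. *Two walls cross.* Up to isotopy, a small loop around the point is the commutator of two disjoint moves. It is trivial by Proposition 11(a).
2. *There is a single degenerate orbit.* Away from that orbit the nearby zero sets vary by isotopy, so we may take a small loop around the point to be supported in a local ball. Base it at a parameter for which the function of $z$ has nonvanishing derivative. There the surface is a graph over the $(x,y)$-disc, so it is trivial in the ball. The loop is trivial by Proposition 11(b).

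Thus the map depends only on the homotopy class of the path, that is, on $\rho$. This defines $\Psi_\rho$. It is compatible with concatenation and diffeomorphisms by construction.

Changes of curves and isotopies induce $\Psi_\rho$ by definition. A stabilization in $B$ can be realized by a generic path of functions supported in $B$, and the two maps agree by Proposition 11(b). Hence every sequence of real Heegaard moves induces $\Psi_\rho$. ∎

## 8. Proof of Theorem 2(b)

Near $p=0$, use a rescaled and cut-off copy of the loop
$$f_s=(x+\cos s)\,y+z^3+z\sin s .$$
Its differential at $p$ turns once. The loop stabilizes on one side of $p$, slides the new torus along $K$ past $p$, and destabilizes.

Write the stabilized surface as $\Sigma\#P$, with the foot at $p\in\Sigma$ and the new basepoint $p'$ on the fixed circle of the torus $P$. The two stabilizations use parallel curves $\epsilon,\epsilon'$, which cross that circle at points $c,c'$ on opposite sides of $p'$. Equivalently, $\epsilon'$ is a small translate of $\epsilon$, and the foot lies in one of the two bigons between them.

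By §3, the stabilization maps are $x\mapsto x\times c$ and $x\mapsto x\times c'$. Take a small translate $\alpha'$ of $\alpha$. The top generator of $C(\alpha'\cup\epsilon',\alpha\cup\epsilon)$ is $\Theta\times\theta^+$. We must compute
$$(\Theta\times\theta^+)\cdot(x\times c). \tag{4}$$

Lifting to the plane shows that $P$ carries only one real holomorphic triangle from $c$ to $c'$, the small one $v$. It misses $p'$ and meets the foot once, at a real point $z_0\in D$. By Lemma 4 with the two sides exchanged, a class contributing to (4) has the form $\phi\#(v+k[P])$. It has weight $U^k$, and by (1),
$$n_p(\phi)=k+1,\qquad\mu(\phi)=1.$$

Consider the coefficient of $U^k\nu(y)\times c'$, with $(y,k)\ne(x,0)$. By Lemma 3, the limit on $\Sigma$ has no vertical component. By Hurwitz's theorem, its triangle $u$ satisfies $p\in u(z_0)$. No rigid triangle does so for generic $j$, so the limit is unbroken. By Lemma 5, the coefficient is the number of index-one triangles $u$ from $x$ to $\nu(y)$ with $n_p=k+1$ and $p\in u(z_0)$.

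Drop the last condition, to get a one-dimensional moduli space. Let $r(u)$ be the parity of the number of real points $z$, between the input corner and $z_0$, with $p\in u(z)$. Points leave the real axis only in conjugate pairs. So $r$ changes exactly at the triangles we are counting, and their number is the sum of $r$ over the ends. There are three kinds of ends.

* A strip breaks off at $\Theta$. These ends cancel in pairs.
* A strip breaks off at the output, leaving a small triangle. Then $r=0$.
* A strip breaks off at the input, leaving a small triangle. Then $r=k+1$.

So the coefficient is $k+1$ times that of $U^{k+1}y$ in $\partial x$. This is the coefficient of $U^ky$ in $\Phi x$. Therefore $\Psi_\rho=\kappa+\Phi$, where $\kappa$ is a diagonal matrix over $\mathbb F$.

Letting $d/dU$ act on coefficients, we have
$$\Phi=\partial\circ\tfrac{d}{dU}+\tfrac{d}{dU}\circ\partial. \tag{5}$$
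So $\Phi$ is a chain map that vanishes on $HFR^-$. Hence $\kappa$ is an idempotent chain map inducing an isomorphism. Its kernel is an acyclic free summand, which is contractible. Thus $\kappa\simeq1$. ∎

## 9. Proof of Theorem 1

The operator $d/dU$ acts on $CFR^-$, on $CFR^\infty$ and on their quotient $CFR^+$. By (5), $\Phi$ vanishes on all three homologies. By Theorem 2(a) and (b), the maps induced by $\Psi_\rho$ in these flavors do not depend on $\rho$. So they form a transitive system over all real Heegaard diagrams of $(Y,\tau,p)$. Define $HFR^\circ(Y,\tau,p)$ to be its limit, summed over $\mathrm{Spin}^c$ structures.

Diffeomorphisms carry one transitive system to another, functorially. Suppose $h_t$ is an isotopy starting at the identity. Then $h_1\colon CFR^-(H)\to CFR^-(h_1H)$ is the map induced by the isotopy $h_t(H)$, so it is some $\Psi_\rho$. Thus $h_1$ acts as the identity on the limit.

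For the hat flavor there is an exact sequence
$$0\to\operatorname{coker}(U|HFR^-)\to\widehat{HFR}\to\ker(U|HFR^-)\to0,$$
and $U$ acts by zero on each term. So $\operatorname{coker}U\oplus\ker U$ is an isotopy-invariant functor on $\mathsf{RMan}_*$ whose values are isomorphic to $\widehat{HFR}$. ∎

If a plane in $G$ is fixed, the same argument with constant $\rho$ makes $\widehat{HFR}$ itself an isotopy-invariant functor. It does the same for all four complexes, up to homotopy.

## 10. Proof of Theorem 2(c)

The vanishing was shown in §9. It remains to give an example, which is not needed for Theorem 1. It imitates the winding diagram for large surgery on the trefoil.

Let $\tau$ exchange the two coordinates of $T^2$. Let $\alpha$ be a horizontal circle with a zigzag across the diagonal. Then $\alpha\cap\tau\alpha$ consists of three fixed points $a,b,c$. There are invariant bigons $B_1$ between $a$ and $b$, and $B_2$ between $b$ and $c$.

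Join the centers of the bigons by an invariant tube. Let $\lambda$ be a curve disjoint from $\alpha$ that runs once along the tube, winding $n$ times around it. In the tube, $\lambda$ meets $\tau\lambda$ in consecutive fixed points $\ell_i$, numbered starting from $B_1$. The arcs of $\lambda$ and $\tau\lambda$ from $\ell_i$ to $\ell_{i+1}$ form a meridian $m_i$.

The system $\{\alpha,\lambda\}$ presents a real manifold $Y$. The group $H_1(Y)$ is cyclic of order $2n+O(1)$, generated by the meridian. Only boundedly many real generators contain no $\ell_i$.

Let $D_1$ be the annulus from $\partial B_1$ to $m_i$, and $D_2$ the annulus from $\partial B_2$ to $m_{i-1}$. For one direction of winding, they are domains joining $b\ell_i$ to $a\ell_{i+1}$ and to $c\ell_{i-1}$, respectively. For large $n$, choose $i$ so that these three are the only real generators in their $\mathrm{Spin}^c$ structure. Place $p$ on the fixed set between $m_{i-1}$ and $m_i$, so that $n_p(D_1)=n_p(D_2)=1$.

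Each annulus has three acute corners and one obtuse corner, so its ordinary index is one. The points $\ell_i$ all have the same local model, so the corner terms in the real index formula are those of a bigon. Hence the real index is one as well. All three generators therefore have the same degree, and $\partial=UM$ for a matrix $M$ over $\mathbb F$.

Take $j$ constant. A real curve in the class $D_1$ has no slit, since $\tau$ exchanges the two slit directions at the obtuse corner. Uniformize $D_1$ as $\{r\le|w|\le1/r\}$, with its corners on the real axis. Exactly one of the involutions $w\mapsto\pm1/w$ exchanges its arcs on $\alpha$ and $\lambda$. So there is exactly one real curve up to translation.

An infinitesimal deformation of this curve is a meromorphic function on the double of the annulus with at most one simple pole, at the obtuse corner. Such a function is constant, so the curve is regular. The class cannot break, as it is not a sum of two nonzero positive real domains. Thus $M\ne0$.

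In this $\mathrm{Spin}^c$ structure $\widehat{HFR}=\mathbb F^3$, and $\Phi=M\neq0$. ∎
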